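\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ppp}[theorem]{}
\newenvironment{pp}[1]{\begin{ppp}\textbf{#1.}}{\end{ppp}}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\setlist[enumerate,2]{label={\upshape(\roman*)}}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\gred}{\mathrm{gred}}
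\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Generically trivial torsors under nonsmooth groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group scheme locally of finite type over an imperfect field $k$ of characteristic $p$. Bouthier, \v{C}esnavi\v{c}ius, and Scavia proved that generically trivial $G$-torsors over a geometrically regular, semilocal $k$-algebra $R$ are trivial if all the geometric tori of $G$ lie in its largest smooth subgroup. We show that one maximal torus suffices, and even one maximal split torus over any one perfect extension of $k$.

We then give conditions that are necessary and sufficient. For every $G$, the validity of this Grothendieck--Serre statement depends only on the residue fields of $R$. If $G$ is isogenous to a quasi-reductive group and $[k:k^p]=p$, for instance, if $k$ is a local or a global function field, then the statement is equivalent to a Hilbert--Mumford condition: every $k$-rational filtration of $G$ splits over $k$. For arbitrary $k$, the same equivalence holds when $R$ has dimension $1$ or separable residue fields. We show that it fails in dimension $2$ over every field with $[k:k^p]>p$, and that for general $G$ the question encodes the existence of points on arbitrary varieties.
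\end{abstract}

\maketitle
\tableofcontents

\section{The Grothendieck--Serre question for nonsmooth groups}

\subsection{The main result}

Let $k$ be a field, let $G$ be a $k$-group scheme locally of finite type, and let $R$ be a geometrically regular, semilocal $k$-domain with fraction field $K \neq R$. In this generality, the question that Grothendieck and Serre raised in 1958 is whether
\begin{equation}\tag{GS}\label{GS}
\Ker\big(H^1(R,G) \to H^1(K,G)\big) = \{*\}.
\end{equation}
Bouthier, \v{C}esnavi\v{c}ius, and Scavia \cite[Theorem 1.1.1]{BCS} proved \eqref{GS} for smooth $G$ and, more generally, under the following condition of Gabber \cite{Gab}, in which $G^\gred \le G$ is the largest smooth $k$-subgroup:
\begin{equation}\tag{$*$}\label{star}
\text{every torus of $G_\kb$ is contained in $(G^\gred)_\kb$.}
\end{equation}
This covers all groups when $k$ is perfect. For imperfect $k$, examples of Florence and Gille \cite[\S7.2]{FG} show that some hypothesis on $G$ is needed. We prove that \eqref{star} is far from necessary, and we replace it, for a large class of groups, by the exact condition. The statement uses the following terms.

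\begin{definition}\label{def:main}
Let $G$ be an affine $k$-group of finite type, and fix an embedding $G \le \GL(V)$.
\begin{enumerate}
\item $G$ is \emph{almost quasi-reductive} if it has a finite normal $k$-subgroup $N$ such that $G/N$ is smooth and $(G/N)^0$ is quasi-reductive, that is, has no nontrivial split unipotent normal $k$-subgroup.
\item A cocharacter $\mu$ of $\GL(V)$ with weight spaces $V_m$ \emph{splits} the filtration $\Fil_\mu$ of $V$ defined by $\Fil_\mu^n := \bigoplus_{m \ge n} V_m$. The \emph{Hilbert--Mumford condition} on $G$ is the following:
\begin{equation}\tag{HM}\label{HM}
\begin{gathered}
\text{every filtration of the $k$-vector space $V$ that is split over $\kb$}\\
\text{by a cocharacter of $G_\kb$ is split by a $k$-cocharacter of $G$.}
\end{gathered}
\end{equation}
\end{enumerate}
\end{definition}

For instance, $G$ is almost quasi-reductive whenever $(G^0_\kb)^\red$ is reductive: take $N$ to be a large Frobenius kernel. The \emph{split rank} of a group over a field is the largest dimension of a split subtorus.

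\begin{theorem}[Theorems \ref{thm:rank}, \ref{thm:HM}, and \ref{thm:residue}, Corollary \ref{cor:test}]\label{thm:main}
Let $k$ be an imperfect field of characteristic $p$, let $G$ be a $k$-group scheme locally of finite type, and let $R$ be a geometrically regular, semilocal $k$-domain that is not a field.
\begin{enumerate}
\item \textup{(Rank criterion)}. If $G_\Omega$ and $(G^\gred)_\Omega$ have the same split rank for some perfect field $\Omega \supset k$, then \eqref{GS} holds.
\item \textup{(Hilbert--Mumford criterion)}. If $G$ is affine, then \eqref{GS} implies \eqref{HM}. If $G$ is almost quasi-reductive, then \eqref{GS} is equivalent to \eqref{HM} in each of the following cases:
\begin{enumerate}
\item $[k:k^p] = p$;
\item the residue fields of $R$ at its maximal ideals are separable over $k$;
\item $\dim R = 1$;
\item $G/G^\gred$ is affine, for instance, $(G^\gred)^0$ is reductive or trivial.
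\end{enumerate}
\item \textup{(Residue field criterion)}. For every $G$, there is a $k$-scheme $Z_G$ locally of finite type, independent of $R$, such that \eqref{GS} holds if and only if $Z_G(R/\fm) = \emptyset$ for every maximal ideal $\fm \subset R$. If $[k:k^p] = p^r$ is finite, then \eqref{GS} holds for all $R$ if and only if it holds for the local rings of $\bA^r_k$ at its closed points.
\end{enumerate}
\end{theorem}

Part (a) contains the theorem of \cite{BCS}, whose smooth case we use as an input. With $\Omega = \kb$, it asks only that \emph{some} maximal torus of $G_\kb$ be defined over $k$. With $\Omega$ the perfect closure of $k$, it covers every $G$ such that $G_\Omega$ contains no $\Gm$. Each of these cases goes beyond \eqref{star}, and part (b) goes further still, see Example \ref{eg:small}. In cases (i) and (iv), part (b) also gives a dichotomy: \eqref{GS} holds either for every $R$ or for none.

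\begin{pp}{Known cases}
The statement \eqref{GS} was previously available in these situations.
\begin{itemize}
\item For $k$ infinite and perfect by Colliot-Th\'el\`ene--Ojanguren \cite{CTO}, and for $k$ infinite and $G$ reductive by Raghunathan \cite{Rag}. Reductive group schemes that need not descend to $k$ were treated by Fedorov--Panin \cite{FP} and Panin \cite{Pan}. For recent work on reductive groups in mixed characteristic, see \cite{Liu}.
\item For affine $G$ satisfying \eqref{star} and $R = k[\![t]\!]$ by Florence--Gille \cite[Theorem 6.3]{FG}.
\item For all $G$ satisfying \eqref{star} and all $R$ by Bouthier--\v{C}esnavi\v{c}ius--Scavia \cite{BCS}.
\end{itemize}
We know of no earlier general result on \eqref{GS} for groups that violate \eqref{star}.
\end{pp}

\subsection{Triviality from the closed points}

One may also drop every hypothesis on the tori of $G$ and impose a condition on the torsor instead. By \cite[Theorem 8.1.2]{BCS}, \'etale local triviality is such a condition. We show that a fixed finite order neighborhood of the closed points already decides the matter. Below, $I^{[q]}$ is the ideal generated by the $q$-th powers of the elements of an ideal $I$.

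\begin{theorem}[Theorem \ref{thm:frob}]
For a group scheme $G$ of finite type over an imperfect field $k$ of characteristic $p$, there is a power $q$ of $p$ such that, for every $R$ as above with Jacobson radical $J$,
\[
\Ker\big(H^1(R,G) \to H^1(K,G) \times H^1(R/J^{[q]},G)\big) = \{*\}.
\]
If the factors of $R/J$ are separable over $k$, then the same holds with $J$ in place of $J^{[q]}$.
\end{theorem}

The proof uses the filtration by stabilizers of Gabber--Gille--Moret-Bailly \cite[\S5.4]{GGMB}, following \cite[Theorem 3.2.2]{BCS}. There, \eqref{star} makes certain orbits closed. In general, these orbits are only locally closed, and they cut out the open locus on which a generically trivial torsor is Zariski locally trivial. The main point, Proposition \ref{prop:locus}, is that a geometrically reduced scheme trivializes the torsor only if it maps into this locus. Together with the transfer of torsors to affine spaces familiar from \cite{CTO} and \cite{CTHK}, this also yields Theorem \ref{thm:main}~(c).

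\subsection{Orbits, filtrations, and torsors over the projective line}

For Theorem \ref{thm:main}~(a), we prove in Proposition \ref{prop:closed} that, over a perfect field, a rational point of an affine scheme that is fixed by a maximal split torus has a closed orbit. For reductive groups, this goes back to Birkes \cite{Bir} and Kempf \cite{Kem}. Our groups need not be reductive, so we argue with torsors over $\bP^1$.

For Theorem \ref{thm:main}~(b), the residue field criterion reduces us to generically trivial torsors over $\bP^1_k$. We borrow from \cite[\S5.2]{BCS} the idea of extending these to $\Gm$-equivariant torsors over $\bA^2_k$. Condition \eqref{HM} trivializes the fiber at the origin. The locus of local triviality is then an open cone that contains the origin, so it is everything, and this includes the inseparable points of $\bP^1_k$.

By Lemma \ref{lem:fil}, \eqref{HM} says that the base point of $\GL(V)/G$ has a cocharacter-closed orbit, in the sense studied for affine varieties by Bate--Herpel--Martin--R\"ohrle \cite{BHMR}. That filtrations of nonsmooth groups may fail to split was observed by Saavedra Rivano \cite[IV.2.2.3.1]{SR}.

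\subsection{The limits of the criteria}

One would like \eqref{HM} to be equivalent to \eqref{GS} for all affine $G$ and all $R$. This is false, and the restrictions in Theorem \ref{thm:main} are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
Let $k$ be an imperfect field of characteristic $p$.
\begin{enumerate}
\item \textup{(Theorem \ref{thm:surface})}. If $[k:k^p] > p$, then some affine $G$ with $(G_\kb)^\red \simeq \SL_{p^2+1}$ satisfies \eqref{HM} and violates \eqref{GS} over a local ring of $\bA^2_k$.
\item \textup{(Corollary \ref{cor:dim})}. If $d \ge 1$ and $[k:k^p] \ge p^d$, then some affine $G$ satisfies \eqref{HM}, satisfies \eqref{GS} whenever $\dim R < d$, and violates \eqref{GS} over a local ring of $\bA^d_k$.
\item \textup{(Theorem \ref{thm:univ})}. Every $k$-scheme of finite type serves as $Z_G$ for some affine $G$.
\end{enumerate}
\end{theorem}

Thus \eqref{HM} characterizes \eqref{GS} for all almost quasi-reductive $G$ and all $R$ exactly when $[k:k^p] = p$, almost quasi-reductivity cannot be dropped, and the dimension $r$ in Theorem \ref{thm:main}~(c) cannot be lowered. For the pairs $(G,R)$ not covered by parts (a) and (b) of Theorem \ref{thm:main}, we have only part (c) and no group-theoretic criterion. Our $Z_G$ is not explicit, and we do not know whether it may always be chosen of finite type. Remark \ref{rem:H10} limits how explicit a general criterion could be.

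\subsection{Fixed base field}
The field $k$ is imperfect of characteristic $p$, and so infinite. The exceptions are \S\ref{sec:locus} and \S\ref{sec:fil}, where $k$ is arbitrary because we also apply those sections to $\kb$.

\subsection{Notation and conventions}\label{sec:conv}
The letter $R$ always denotes a geometrically regular, semilocal $k$-domain that is not a field, $K$ is its fraction field, and $J$ is its Jacobson radical. Every geometrically regular, semilocal $k$-algebra is a finite product of such rings and of fields. Torsors are right torsors for the fppf topology. We set $H := G^\gred$ and recall that $G(F) = H(F)$ for every separable field extension $F/k$ \cite[\S2.2.1]{BCS}. The \emph{Hartogs principle} is the fact that, over a normal Noetherian scheme, sections of an affine morphism extend uniquely across closed subsets of codimension $\ge 2$.

We use the following results, which hold over every field. References to \cite{BCS} are to its version of May 2025.
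\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F1} Smooth groups satisfy \eqref{GS} for every $R$ \cite[Theorem 8.1.2]{BCS}.
\item\label{F2} Every $G$-torsor $E$ over $R$ satisfies $(E/G^0)(R) = (E/G^0)(K)$ \cite[Theorem 3.2.2 (a)]{BCS}.
\item\label{F3} If $L$ is smooth and affine with $L^0$ quasi-reductive, then every $L$-torsor over $\bA^2 \setminus \{0\}$ extends to $\bA^2$ \cite[Theorem 4.4.1]{BCS}.
\item\label{F4} A generically trivial torsor over $\bP^1$ under a connected reductive group is induced from $\cO(1)$ by a cocharacter \cite[Theorem 5.2.4]{BCS}.
\item\label{F5} Over a regular scheme, torsors under a finite flat group extend across closed subsets of codimension $\ge 2$ \cite[lemme 2]{MB85}.
\end{enumerate}

\section{The locus of local triviality}

In \S\ref{sec:locus}, we describe the locus over which a generically trivial torsor reduces to $H$. In \S\ref{sec:frob}, we detect this locus infinitesimally. In this chapter, $G$ is of finite type.

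\subsection{Reduction to the largest smooth subgroup}\label{sec:locus}

\begin{pp}{The chain of stabilizers}\label{pp:chain}
We recall the construction of \cite[\S5.4]{GGMB} and \cite[\S2.2.8]{BCS}. Set $G_0 := G$, and suppose that $G_i \ge H$ has been defined and is not smooth. Choose a finite, purely inseparable extension $k_i/k$ for which $G_i' := ((G_i)_{k_i})^\red$ is a smooth subgroup. The quotient $Q_i := (G_i)_{k_i}/G_i'$ is a finite, local $k_i$-scheme with residue field $k_i$. The group $G_i$ acts on the affine $k$-scheme of finite type
\[
X_i := \Res_{k_i/k}(Q_i),
\]
which has a unique $k$-point $x_i$. Let $G_{i+1} \le G_i$ be the stabilizer of $x_i$. A point $g \in G_i(T)$ lies in $G_{i+1}$ if and only if its base change to $k_i$ factors through $G_i'$. Hence $H \le G_{i+1} \lneq G_i$, and the process ends with $G_n = H$ for some $n$.

The orbit $O_i \cong G_i/G_{i+1}$ of $x_i$ is a locally closed subscheme of $X_i$. It is open in its schematic closure $\overline{O}_i$, which is $G_i$-stable.
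\end{pp}

\begin{proposition}\label{prop:locus}
Let $S$ be an integral, geometrically regular $k$-scheme and let $E$ be a generically trivial $G$-torsor over $S$. There are a dense open $S_E \subset S$ and an $H$-subtorsor $E^\flat \subset E|_{S_E}$ with the following properties.
\begin{enumerate}
\item Every $k$-morphism $T \to E$ from a geometrically reduced $k$-scheme $T$ factors through $E^\flat$.
\item A point $s \in S$ lies in $S_E$ if and only if $E$ is trivial over $\cO_{S,s}$. If $S = \Spec R$, then $E$ is trivial if and only if $S_E = S$.
\item If every $O_i$ is closed in $X_i$, then $S_E = S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a generic section $e$ of $E$. Starting from $(S_0,E_0) := (S,E)$, we construct dense opens $S_i \subset S$ and $G_i$-subtorsors $E_i \subset E|_{S_i}$ that contain $e$. Given $(S_i,E_i)$, set $S_i' := (S_i)_{k_i}$. By trivializing $E_i$ fppf locally, one checks that
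\[
E_i \times^{G_i} X_i \cong \Res_{S_i'/S_i}\big((E_i)_{S_i'} \times^{(G_i)_{k_i}} Q_i\big).
\]
The scheme inside the restriction of scalars is finite over the regular, integral $S_i'$, so its generic sections extend to $S_i'$. Thus $[e,x_i]$ extends to a section $\sigma_i$ of $E_i \times^{G_i} X_i$ over $S_i$. Since $S_i$ is reduced, $\sigma_i$ factors through $E_i \times^{G_i} \overline{O}_i$. Let $S_{i+1} \subset S_i$ be the preimage under $\sigma_i$ of the open subscheme $E_i \times^{G_i} O_i \cong E_i/G_{i+1}$. Over $S_{i+1}$, the section $\sigma_i$ defines the $G_{i+1}$-subtorsor $E_{i+1}$. We set $(S_E,E^\flat) := (S_n,E_n)$, and (c) is then clear.

The construction has the following property. A morphism $\tau\colon T \to E_i$ makes $T$ an $S_i$-scheme, and $\sigma_i|_T = [\tau,y]$ for a unique $y \in X_i(T) = Q_i(T_{k_i})$. Then
\begin{equation}\label{eq:step}
\text{$\tau$ factors through $E_{i+1}$ as soon as $y = x_i$.}
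\end{equation}
If $T$ is geometrically reduced, then $Q_i(T_{k_i})$ is a singleton, so (a) follows by induction on $i$.

In (b), triviality of $E$ over $\cO_{S,s}$ (resp., over $R$) forces $s \in S_E$ (resp., $S_E = S$) by (a). The converses follow by applying \ref{F1} to the generically trivial $H$-torsor $E^\flat$.
\end{proof}

\subsection{Frobenius neighborhoods of the closed points}\label{sec:frob}

\begin{theorem}\label{thm:frob}
There is a power $q$ of $p$, depending only on $G$, such that a generically trivial $G$-torsor $E$ over $R$ is trivial whenever it is trivial over $R/J^{[q]}$. If the factors of $R/J$ are separable over $k$, then triviality over $R/J$ suffices.
\end{theorem}

\begin{proof}
Set $S := \Spec R$ and note that $S$ is the only open that contains all the closed points. The second claim therefore follows from Proposition \ref{prop:locus} with $T = \Spec(R/J)$.

For the first claim, choose powers $q_i$ of $p$ such that $f^{q_i} = 0$ for every $f$ in the maximal ideal of $\cO(Q_i)$, and set $q := q_0 \cdots q_{n-1}$ and $I_i := J^{[q_i \cdots q_{n-1}]}$, so that $I_n = J$. In the notation of the preceding proof, we show by induction that $S_i = S$ and $E_i(R/I_i) \neq \emptyset$. This holds for $i = 0$.

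Given $\tau \in E_i(R/I_i)$, set $R' := R \otimes_k k_i$ and consider the associated $y \in Q_i(R'/I_iR')$. If $b \in R'$ lifts the value at $y$ of some $f$ as above, then $b^{q_i} \in I_iR' = (I_{i+1}R')^{[q_i]}$. The ring $R'$ is regular, so its Frobenius is faithfully flat \cite{Kun}, and we get $b \in I_{i+1}R'$. Thus $y$ agrees with $x_i$ modulo $I_{i+1}$. By \eqref{eq:step}, the reduction of $\tau$ modulo $I_{i+1}$ lies in $E_{i+1}$. In particular, $S_{i+1}$ contains the closed points, so it equals $S$. At the end we obtain $S_E = S$, and $E$ is trivial.
\end{proof}

\section{Dependence on the residue fields}

In \S\ref{sec:affine}, we transfer generically trivial torsors to opens of affine spaces. Points of such opens lift along every local surjection, and in \S\ref{sec:ZG} this allows us to move counterexamples to \eqref{GS} from one ring to another.

\subsection{Passage to connected groups and to affine spaces}\label{sec:affine}

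\begin{lemma}\label{lem:G0}
For $G$ locally of finite type, \eqref{GS} holds for $(G,R)$ if and only if it holds for $(G^0,R)$.
\end{lemma}

\begin{proof}
By \ref{F2}, a generically trivial $G$-torsor reduces to a generically trivial $G^0$-torsor, which gives one direction. Now assume \eqref{GS} for $G$ and let $E$ be a generically trivial $G^0$-torsor over $R$. Its induced $G$-torsor is trivial, so $E$ is the fiber of $G_R \to (G/G^0)_R$ over some $\overline{g} \in (G/G^0)(R)$. Since $\emptyset \neq E(K) \subset G(K) = H(K)$, the connected component of the \'etale $k$-scheme $G/G^0$ through which $\overline{g}$ factors lies in the image of $H$. Therefore, $E \cap H_R$ is a generically trivial torsor under the smooth group $H \cap G^0$. By \ref{F1}, it has an $R$-point, and then so does $E$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $G$ be of finite type, let $R$ be local, and let $E$ be a nontrivial, generically trivial $G$-torsor over $R$. Then $E$ is the pullback of a generically trivial $G$-torsor $E'$ over an open $S \subset \bA^n_k$ along some $k$-morphism $\Spec R \to S$. If $\dim R = 1$, then we may also arrange that $\dim(S \setminus S_{E'}) = n-1$.
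\end{lemma}

\begin{proof}
By Popescu's theorem \cite[Tag 07GC]{SP}, $R$ is a filtered direct limit of smooth $k$-algebras. Thus $E$ descends to a $G$-torsor $F$ over a smooth, integral, affine $k$-scheme $W$, in such a way that $F$ is trivial away from the zero locus $D$ of a function with nonzero image in $R$. The image $w \in W$ of the closed point lies outside $W_F$ because $E$ is nontrivial.

If $\dim R = 1$, then the ideal $I$ of $W \setminus W_F$ maps into $\pi R$, where $\pi$ is a uniformizer. By going further in the direct system, we factor $\Spec R \to W$ through a smooth, integral, affine $W'$ on which $\pi$ lifts to a function $\pi'$ with $I\cO_{W'} \subset \pi'\cO_{W'}$. By Proposition \ref{prop:locus}~(a), the pullback of $F$ is nontrivial over the local ring of $W'$ at each zero of $\pi'$. In this case we may thus replace $W$ by $W'$ and assume that $W \setminus W_F$ contains a divisor through $w$.

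Since $k$ is infinite, Gabber's presentation theorem \cite[Theorem 3.1.1]{CTHK} supplies an open neighborhood $U \subset W$ of $w$, an open $S \subset \bA^n_k$, and an \'etale map $\varphi\colon U \to S$ that identifies $D^\red \cap U$ with a closed subscheme $D' \subset S$ and satisfies $\varphi^{-1}(D') = D^\red \cap U$. By Nisnevich patching, $F|_U$ and the trivial torsor over $S \setminus D'$ glue to a $G$-torsor $E'$ over $S$ with $\varphi^*E' \simeq F|_U$. The last claim follows because the quasi-finite map $\varphi$ sends $U \setminus W_F$ into $S \setminus S_{E'}$.
\end{proof}

\subsection{The obstruction scheme}\label{sec:ZG}

For $G$ locally of finite type, we set
\[
Z_G := \coprod_{(S,E)} (S \setminus S_E)^\red,
\]
where $S$ ranges over the nonempty opens of all the $\bA^n_k$ and $E$ ranges over the isomorphism classes of generically trivial $G^0$-torsors over $S$.

\begin{theorem}\label{thm:residue}
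The statement \eqref{GS} holds for $(G,R)$ if and only if $Z_G(R/\fm) = \emptyset$ for every maximal ideal $\fm \subset R$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:G0}, we may assume that $G = G^0$, so that $G$ is of finite type. By Proposition \ref{prop:locus}~(b), a nontrivial, generically trivial torsor over $R$ stays nontrivial over some $R_\fm$. For $R_\fm$, the morphism of Lemma \ref{lem:transfer} must send the closed point outside $S_{E'}$, so $Z_G(R/\fm) \neq \emptyset$.

Conversely, let $z \in (S \setminus S_E)(R/\fm)$ for some $S \subset \bA^n_k$ and $E$ as above. Since $k$ is infinite, $S(k) \neq \emptyset$. Choose an $x \in R^n$ that reduces to $z$ modulo $\fm$ and to a $k$-point of $S$ modulo each of the other maximal ideals. The ideal $J$ is nonzero, and so infinite, and hence $x + J^{\oplus n}$ is Zariski dense in $\bA^n_K$. We may therefore also arrange that $x_K \in S_E(K)$. Now $x$ is an $R$-point of $S$, and $x^*E$ is generically trivial. If $x^*E$ were trivial, then $x$ would factor through $S_E$ by Proposition \ref{prop:locus}~(a), contrary to the choice of $z$.
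\end{proof}

\begin{corollary}\label{cor:test}
Let $G$ be locally of finite type.
\begin{enumerate}
\item If $[k:k^p] = p^r$ is finite and \eqref{GS} holds for the local rings of $\bA^r_k$ at its closed points, then it holds for every $R$.
\item For any $k$, if \eqref{GS} holds for the local rings of $\bA^1_k$ at its closed points, then it holds for every $R$ such that, for each maximal ideal $\fm$, either $\dim R_\fm = 1$ or $R/\fm$ is separable over $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) It suffices to show that $Z_G$ is empty. Otherwise, $Z_G$ has a point over a finite extension of $k$. We enlarge this extension to have the form $\ell(a_1^{1/p^m}, \dots, a_r^{1/p^m})$, where $\ell/k$ is finite separable and $a_1, \dots, a_r$ is a $p$-basis of $k$. By the primitive element theorem, $\ell(a_1^{1/p^m})/k$ is simple. Thus our extension has $r$ generators, and so is the residue field of a closed point of $\bA^r_k$. This contradicts Theorem \ref{thm:residue}.

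(b) By Theorem \ref{thm:residue}, we may replace $R$ by $R_\fm$ or by $(R/\fm)[t]_{(t)}$ and assume that $R$ is a discrete valuation ring. If \eqref{GS} fails for $R$, then Lemmas \ref{lem:G0} and \ref{lem:transfer} give a part of $Z_G$ that is a dense open $B$ of an irreducible hypersurface in some $\bA^n_k$. Forgetting a coordinate that occurs in the equation of this hypersurface defines a dominant map $B \to \bA^{n-1}_k$, whose image contains a $k$-point. The fiber over this point is a nonempty subscheme of $\bA^1_k$. Hence $Z_G$ has a point over the residue field of a closed point of $\bA^1_k$, which again contradicts Theorem \ref{thm:residue}.
\end{proof}

\section{Closed orbits and splittings of filtrations}

This chapter contains the group-theoretic input. In \S\ref{sec:closed}, we prove the closedness result behind the rank criterion. In \S\ref{sec:fil}, we interpret \eqref{HM} in terms of torsors over $\bA^1_k$, and in \S\ref{sec:P1} we apply it to torsors over $\bP^1_k$.

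\subsection{Points fixed by a maximal split torus}\label{sec:closed}

When all the geometric tori fix $x$, the following statement is \cite[lemme 2.4.7]{GGMB} and \cite[Lemma 2.2.11]{BCS}.

\begin{proposition}\label{prop:closed}
Let $\Omega$ be a perfect field and let $M$ be an $\Omega$-group of finite type that acts on an affine $\Omega$-scheme $X$ of finite type. If $x \in X(\Omega)$ is fixed by a maximal split torus $T \le M$, then the orbit $Mx$ is closed in $X$.
\end{proposition}

\begin{proof}
The claim is topological, so we may assume that $M$ is reduced, and hence smooth. Let $M^{\mathrm{lin}}$ be its largest connected, smooth, affine subgroup. It contains $T$, and $M/M^{\mathrm{lin}}$ is proper by Chevalley's theorem. Choose a minimal parabolic $\Omega$-subgroup $P \le M^{\mathrm{lin}}$ that contains $T$. Since $M/P$ is proper, it suffices to prove that $Px$ is closed.

The unipotent radical $U$ of $P$ is defined and split over the perfect field $\Omega$. The reductive group $P/U$ is the almost direct product of the image of $T$ and of an anisotropic, connected, reductive group. The preimage $P_1 \le P$ of the latter satisfies $Px = P_1Tx = P_1x$. We may thus assume that $M = P_1$, so that $M$ is affine and $M/U$ is anisotropic reductive.

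Suppose that $Mx$ is not closed. Then there are a normal $\Omega$-curve $C$, a closed point $c \in C$, and a morphism $g\colon C \setminus \{c\} \to M$ such that $gx$ extends to a morphism $C \to X$ that sends $c$ outside $Mx$. Since $\Omega$ is perfect, $\widehat{\cO}_{C,c}$ is a power series algebra over a finite, simple, separable extension of $\Omega$. It is therefore $\Omega$-isomorphic to the completed local ring of $\bP^1_\Omega$ at some closed point $c'$. We use $g$ to glue the trivial $M$-torsors over $\bP^1_\Omega \setminus \{c'\}$ and over this completion \cite{MB96}. We obtain an $M$-torsor $E$ over $\bP^1_\Omega$ and a section of $E \times^M X$ that is given by $x$ on the first piece and by $gx$ on the second.

By \ref{F4}, the $(M/U)$-torsor $E/U$ is trivial. Since $U$ is split and $H^1(\bP^1_\Omega,\cO) = 0$, the torsor $E$ is trivial as well. Our section thus becomes a morphism $\bP^1_\Omega \to X$ that sends $\bP^1_\Omega \setminus \{c'\}$ into $Mx$ and sends $c'$ outside $Mx$. This is impossible: $X$ is affine, so the morphism is constant.
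\end{proof}

\subsection{Filtrations and torsors over the affine line}\label{sec:fil}

\begin{pp}{Notation}\label{pp:Y}
Let $G \le \GL(V)$ be a closed $k$-subgroup and let $y_0$ be the base point of the separated $k$-scheme $Y := \GL(V)/G$. For a morphism $\gamma$ to $Y$, we write $E_\gamma$ for the pullback along $\gamma$ of the $G$-torsor $\GL(V) \to Y$. A $k$-cocharacter $\mu$ of $\GL(V)$ \emph{has a limit} if $t \mapsto \mu(t)y_0$ extends to a morphism $\gamma_\mu\colon \bA^1_k \to Y$. By descent, this may be checked over $\kb$.

The module $\mu(t)^{-1}V[t] = \sum_n t^{-n}\Fil_\mu^n$ determines $\Fil_\mu$ and is determined by it. Consequently,
\begin{equation}\label{eq:rees}
\Fil_\mu = \Fil_\nu \iff \mu(t)\nu(t)^{-1} \in \GL(V)(k[t]).
\end{equation}
\end{pp}

The lifting step in the next proof is the usual argument for splitting filtrations of smooth groups, compare with \cite{Wed}.

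\begin{lemma}\label{lem:fil}
Let $\mu$ be a $k$-cocharacter of $\GL(V)$.
\begin{enumerate}
\item $\Fil_\mu$ is split by a $k$-cocharacter of $G$ if and only if $\mu$ has a limit and the fiber of $E_{\gamma_\mu}$ at $0$ has a $k$-point.
\item $\Fil_\mu$ is split over $\kb$ by a cocharacter of $G_\kb$ if and only if $\mu$ has a limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is part (a) for the field $\kb$. In (a), if a cocharacter $\nu$ of $G$ splits $\Fil_\mu$, then $\mu(t)y_0 = \mu(t)\nu(t)^{-1}y_0$. By \eqref{eq:rees}, $\mu$ then has a limit and $E_{\gamma_\mu}$ is even trivial.

Conversely, set $\gamma := \gamma_\mu$, so that
\[
E := E_\gamma = \{(t,g) \in \bA^1_k \times \GL(V) \mid gy_0 = \gamma(t)\},
\]
and let $(0,g_0) \in E(k)$. The section $\mu$ trivializes $E$ over $\Gm$. By Proposition \ref{prop:locus}, $E^\flat$ is therefore an $H$-torsor over all of $\bA^1_k$ that contains $(0,g_0)$. The identity $\gamma(ct) = \mu(c)\gamma(t)$ shows that $\mu$ fixes $g_0y_0$, so $\nu := g_0^{-1}\mu g_0$ is a cocharacter of $G$. The formula
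\[
c \cdot (t,g) := (ct,\ \mu(c)\,g\,\nu(c)^{-1})
\]
defines an action of $\Gm$ on $E$ that fixes $(0,g_0)$. Since $\Gm \times E^\flat$ is smooth, this action preserves $E^\flat$ by Proposition \ref{prop:locus}~(a).

Thus $B := \cO(E^\flat)$ is a smooth, graded $k[t]$-algebra, with $\deg t = 1$, and the fixed point is a graded $k[t]$-algebra map $B \to k[t]/(t)$. Any such graded map to $k[t]/(t^n)$ lifts to a graded map to $k[t]/(t^{n+1})$: lift it by smoothness and then, for each homogeneous $b$, keep only the component of degree $\deg b$ of the image of $b$. In the limit we get a graded map $B \to k[t]$, that is, an equivariant section $t \mapsto (t,s(t))$ of $E$. Here $s \in \GL(V)(k[t])$ satisfies $s(t) = \mu(t)s(1)\nu(t)^{-1}$, and $s(1) \in G(k)$ because $\gamma(1) = y_0$. The cocharacter $\nu' := s(1)\,\nu\, s(1)^{-1}$ of $G$ satisfies $\mu(t)\nu'(t)^{-1} = s(t)s(1)^{-1}$, so it splits $\Fil_\mu$ by \eqref{eq:rees}.
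\end{proof}

\subsection{Torsors over the projective line under almost quasi-reductive groups}\label{sec:P1}

\begin{lemma}\label{lem:extend}
If $G$ is almost quasi-reductive, then every $G$-torsor $E$ over $\bA^2_k \setminus \{0\}$ extends to $\bA^2_k$.
\end{lemma}

\begin{proof}
By the Hartogs principle, isomorphisms of $G$-torsors extend uniquely across the origin, also after an \'etale base change. It thus suffices to extend $E$ \'etale locally on $\bA^2_k$. With $N$ as in Definition \ref{def:main}, the $(G/N)$-torsor $E/N$ extends by \ref{F3}. Since $G/N$ is smooth, this extension is \'etale locally trivial. Hence, \'etale locally on $\bA^2_k$, our $E$ reduces to an $N$-torsor, which extends by \ref{F5}.
\end{proof}

\begin{proposition}\label{prop:P1}
If $G \le \GL(V)$ is almost quasi-reductive and satisfies \eqref{HM}, then every generically trivial $G$-torsor $E$ over $\bP^1_k$ is Zariski locally trivial.
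\end{proposition}

\begin{proof}
Let $\pi\colon \bA^2_k \setminus \{0\} \to \bP^1_k$ be the tautological $\Gm$-torsor. The vector bundle $E \times^G V$ is a sum of line bundles, so its frame bundle is induced from $\pi$ by a cocharacter. The reduction $E$ of this frame bundle thus amounts to a morphism $\varphi\colon \bA^2_k \setminus \{0\} \to Y$ with
\[
\pi^*E \simeq E_\varphi \quad\text{and}\quad \varphi(cz) = \mu(c)\varphi(z)
\]
for some $k$-cocharacter $\mu$ of $\GL(V)$. By Lemma \ref{lem:extend}, $E_\varphi$ extends to $\bA^2_k$. By the Hartogs principle, so does the canonical trivialization of its induced $\GL(V)$-torsor. In other words, $\varphi$ extends to a morphism $\bA^2_k \to Y$, which is still equivariant and which we still denote by $\varphi$.

Since $k$ is infinite, $E$ is trivial at $\pi(z)$ for some nonzero $z \in k^2$. Then $\varphi(z) = gy_0$ with $g \in \GL(V)(k)$, and we replace $(\varphi,\mu)$ by $(g^{-1}\varphi,\, g^{-1}\mu g)$ to arrange that $\varphi(z) = y_0$. Now $\mu$ has a limit, with $\gamma_\mu(t) = \varphi(tz)$. By Lemma \ref{lem:fil}~(b) and \eqref{HM}, a $k$-cocharacter of $G$ splits $\Fil_\mu$. By Lemma \ref{lem:fil}~(a), the fiber of $E_\varphi$ at the origin then has a $k$-point.

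Let $B \subset \bA^2_k$ be the closed set over which the generically trivial torsor $E_\varphi$ is not Zariski locally trivial. By Proposition \ref{prop:locus}, $B$ does not contain the origin. By equivariance, $B$ is stable under scaling by the infinite group $k^\times$, so its ideal is homogeneous. Hence $B$ is empty. Since $\pi$ has sections Zariski locally, the claim follows.
\end{proof}

\section{Criteria for the triviality of generically trivial torsors}

In \S\ref{sec:proof}, we complete the proof of Theorem \ref{thm:main}. In \S\ref{sec:orbits}, we attach a nonsmooth group to every orbit of a smooth affine group and compute its kernel in \eqref{GS}. This supplies the counterexamples of \S\ref{sec:counter}.

\subsection{The rank criterion and the Hilbert--Mumford criterion}\label{sec:proof}

\begin{theorem}\label{thm:rank}
Let $G$ be locally of finite type. If $G_\Omega$ and $H_\Omega$ have the same split rank for some perfect field $\Omega \supset k$, then \eqref{GS} holds for every $R$.
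\end{theorem}

\begin{proof}
By Lemma \ref{lem:G0}, we may assume that $G$ is of finite type. Let $T \le H_\Omega$ be a split torus of the largest dimension. In the notation of \S\ref{pp:chain}, we have $H \le G_{i+1} \le G_i \le G$, so $T$ is a maximal split torus of $(G_i)_\Omega$ that fixes $x_i$. By Proposition \ref{prop:closed}, $(O_i)_\Omega$ is closed in $(X_i)_\Omega$, so $O_i$ is closed in $X_i$. Parts (c) and (b) of Proposition \ref{prop:locus} now give the claim.
\end{proof}

\begin{theorem}\label{thm:HM}
Let $G \le \GL(V)$ be a closed $k$-subgroup. If \eqref{GS} holds for one $R$, then \eqref{HM} holds. Conversely, if $G$ is almost quasi-reductive and \eqref{HM} holds, then \eqref{GS} holds in each of the cases \textup{(i)--(iv)} of Theorem \textup{\ref{thm:main}~(b)}.
\end{theorem}

\begin{proof}
If \eqref{GS} holds for one $R$, then Theorem \ref{thm:residue} shows first that $Z_G(k) = \emptyset$ and then that \eqref{GS} holds for $k[t]_{(t)}$. A filtration of $V$ is of the form $\Fil_\mu$ for some $k$-cocharacter $\mu$ of $\GL(V)$. If a cocharacter of $G_\kb$ splits it, then $\mu$ has a limit by Lemma \ref{lem:fil}~(b). The torsor $E_{\gamma_\mu}$ is trivial over $\Gm$, and hence also over $k[t]_{(t)}$. By Lemma \ref{lem:fil}~(a), a $k$-cocharacter of $G$ splits $\Fil_\mu$.

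For the converse, let $c \in \bA^1_k$ be a closed point. A generically trivial $G$-torsor over $\cO_{\bA^1_k,c}$ spreads out and glues with the trivial torsor over $\bP^1_k \setminus \{c\}$, so it is trivial by Proposition \ref{prop:P1}. Corollary \ref{cor:test} now settles the cases (i), (ii), and (iii).

In case (iv), let $E$ be a generically trivial $G$-torsor over $S := \Spec R$. By case (iii), $S \setminus S_E$ has codimension $\ge 2$. The quotient $E/H$ is affine over $S$, so its section over $S_E$ defined by $E^\flat$ extends to $S$ by the Hartogs principle. Thus $E$ reduces to a generically trivial $H$-torsor, and \ref{F1} applies. Finally, if $H^0$ is reductive, then $G/H$ is indeed affine because it is closed in the affine scheme $\GL(V)/H$.
\end{proof}

\subsection{The group attached to an orbit}\label{sec:orbits}

\begin{pp}{The construction}\label{pp:GLv}
Fix $a \in k \setminus k^p$ and set $\alpha := a^{1/p}$. Let $L$ be a smooth affine $k$-group that acts on an affine $k$-scheme $X$ of finite type, and let $v \in X(k)$. Choose an equivariant closed embedding of $X$ into a linear representation $\bA^n_k$ of $L$. We write $(-)^{(p)}$ for the operation of raising all the entries of a vector or a matrix to the $p$-th power. The smooth group $M := \mathbb{G}_a^n \rtimes L$ acts on $\bA^n_k$ by
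\[
(w,g) \cdot \xi := g^{(p)}\xi + w^{(p)},
\]
and this action is transitive for the fppf topology. We let $G(L,v) \le M$ be the stabilizer of $av^{(p)}$:
\[
G(L,v) := \{(w,g) \in \mathbb{G}_a^n \rtimes L \mid w^{(p)} = a(v - gv)^{(p)}\}.
\]
It is an extension of $L$ by the Frobenius kernel of $\mathbb{G}_a^n$, so it is almost quasi-reductive if $L$ is reductive. Over a field that contains $\alpha$, its reduced subgroup is cut out by $w = \alpha(v - gv)$ and is isomorphic to $L$. For points over a separable extension of $k$, this equation forces $w = 0$ and $gv = v$. Thus $G(L,v)^\gred$ is the largest smooth subgroup of the stabilizer of $v$ in $L$.
\end{pp}

\begin{proposition}\label{prop:kernel}
For $G = G(L,v)$ and every $R$, there is a bijection of pointed sets
\[
\Ker\big(H^1(R,G) \to H^1(K,G)\big) \cong L(R) \backslash \big(L(K)v \cap X(R)\big).
\]
\end{proposition}

\begin{proof}
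By \ref{F1}, a generically trivial $G$-torsor over $R$ induces the trivial $M$-torsor. Since $M/G \cong \bA^n_k$, the kernel is therefore the set of $M(R)$-orbits of those $\xi \in R^n$ that lie in $M(K) \cdot av^{(p)}$, that is, that have the form
\[
\xi = (\alpha u + w)^{(p)} \quad\text{with}\quad u \in L(K)v,\ \ w \in K^n.
\]
The ring $R \otimes_k k(\alpha) = \bigoplus_{i<p} R\alpha^i$ is a normal domain with fraction field $K \otimes_k k(\alpha)$. Hence $\xi$ determines $(u,w)$, and $\xi \in R^n$ if and only if $u, w \in R^n$. An element $(w',g) \in M(R)$ sends $(u,w)$ to $(gu,\, gw + w')$, so $\xi \mapsto u$ induces the desired bijection.
\end{proof}

\begin{example}\label{eg:small}
The following groups $G = G(L,v)$ separate the conditions that we have discussed.
\begin{enumerate}
\item Let $L = \GL_n$, with $n \ge 2$, act on matrices by conjugation, and let $v$ be diagonal with distinct entries. Then $(G_\kb)^\red \simeq \GL_n$ and $H$ is the diagonal torus. Thus \eqref{star} fails, but Theorem \ref{thm:rank} applies with $\Omega = \kb$.
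\item Let $L$ be a nontrivial anisotropic torus that acts on itself by translation. Then $H = 1$, and Theorem \ref{thm:rank} applies with $\Omega$ the perfect closure of $k$, but not with $\Omega = \kb$.
\item Let $L = \Gm$ act on $\bA^2_k$ with weights $1$ and $-1$, and let $v = (1,1)$. Then $H = 1$, and Theorem \ref{thm:rank} applies for no $\Omega$. Nevertheless, $L(K)v \cap R^2 = L(R)v$, so \eqref{GS} and \eqref{HM} hold.
\item Let $L = \Gm$ act on $\bA^1_k$ with weight $1$, and let $v = 1$. Then \eqref{GS} fails for every $R$. This is essentially the example of \cite[\S7.2]{FG}, on which \S\ref{pp:GLv} is modeled. For $R = k[t]_{(t^p - a)}$ and $u = t^p - a$, the associated nontrivial torsor $\{w^p + ag^p = au^p\}$ has the point $(-\alpha,1)$ over the residue field. Thus one cannot always take $q = 1$ in Theorem \ref{thm:frob}.
\end{enumerate}
\end{example}

\subsection{Counterexamples to more general criteria}\label{sec:counter}

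The form $F$ in the next proof homogenizes the equation of a wound unipotent group that plays a basic role in \cite{Ros}.

\begin{theorem}\label{thm:surface}
If $[k:k^p] > p$, then there is an affine $k$-group $G$ of finite type with $(G_\kb)^\red \simeq \SL_{p^2+1}$ that satisfies \eqref{HM} and violates \eqref{GS} over the local ring of $\bA^2_k$ at a closed point.
\end{theorem}

\begin{proof}
Choose $p$-independent elements $a, b \in k$. Consider variables $z$ and $x_{ij}$ for $0 \le i,j \le p-1$, and set
\[
u := x_{p-1,p-1} \quad\text{and}\quad F := \sum_{i,j} a^ib^jx_{ij}^p - uz^{p-1}.
\]
Let $L := \SL_{p^2+1}$ act by linear substitutions on the pairs that consist of a form of degree $p$ and a linear form in these variables. We set $v := (F,z)$ and $G := G(L,v)$.

We first prove \eqref{GS} for $R = k[\![t]\!]$, which gives \eqref{HM} by Theorem \ref{thm:HM}. Let $g \in L(K)$ be such that $F \circ g$ and $z \circ g$ have coefficients in $R$. Each column $m$ of $g$ then satisfies $F(m), z(m) \in R$. Suppose that the least valuation $-e$ of the $x_{ij}(m)$ is negative. The $a^ib^j$ are linearly independent over $k^p$, so $\sum a^ib^jx_{ij}(m)^p$ has valuation exactly $-pe$, whereas $u(m)z(m)^{p-1}$ has valuation $\ge -e$. This contradicts $F(m) \in R$. Hence $g \in L(R)$, and Proposition \ref{prop:kernel} gives \eqref{GS}.

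Now let $R := k[s,t]_{(\sigma,\tau)}$, where $\sigma := s^p - a$ and $\tau := t^p - b$. The elements $\xi_{ij} := s^{p-1-i}t^{p-1-j}$ satisfy $\xi_{p-1,p-1} = 1$ and
\[
\sum_{i,j} a^ib^j\xi_{ij}^p = (\sigma\tau)^{p-1},
\]
because $\sum_{i=0}^{p-1} A^iB^{p-1-i} = (B - A)^{p-1}$ in characteristic $p$. The substitution
\[
u \mapsto u/\tau, \qquad z \mapsto \sigma u + \tau z, \qquad x_{ij} \mapsto x_{ij} + \xi_{ij}u/\tau \quad\text{for } (i,j) \neq (p-1,p-1)
\]
has determinant $1$ and transforms $F$ into
\[
\sum_{(i,j) \neq (p-1,p-1)} a^ib^jx_{ij}^p \ +\ u \cdot \frac{(\sigma u)^{p-1} - (\sigma u + \tau z)^{p-1}}{\tau},
\]
which has coefficients in $R$. It thus gives an $R$-valued point of $L(K)v$. This point does not lie in $L(R)v$ because its linear form $\sigma u + \tau z$ vanishes modulo the maximal ideal. By Proposition \ref{prop:kernel}, \eqref{GS} fails for $R$.
\end{proof}

\begin{theorem}\label{thm:univ}
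For every $k$-scheme $Z$ of finite type, there is an affine $k$-group $G$ of finite type such that, for every $R$, the statement \eqref{GS} holds if and only if $Z(R/\fm) = \emptyset$ for every maximal ideal $\fm \subset R$.
\end{theorem}

\begin{proof}
We may replace $Z$ by the disjoint union of the members of a finite affine open cover. Then $Z \subset \bA^n_k$ is cut out by a column $f = (f_1, \dots, f_s)$ of polynomials of degree $\le D$. Set $m := s+1$ and
\[
X := \{(x,y,z) \in \bA^n_k \times \bA^m_k \times \Mat_{s \times m} \mid f(x) = zy\}.
\]
Consider the automorphisms of the ambient affine space that have the form
\[
(x,y,z) \mapsto \big(x + Ay,\ gy,\ (z + h(x,y))g^{-1}\big),
\]
where $g \in \GL_m$, $A \in \Mat_{n \times m}$, and $h$ is an $s \times m$ matrix of polynomials of degree $\le D$ in $(x,y)$. They form an affine $k$-group. Let $L$ be its subgroup that preserves the map $f(x) - zy$, so that $L$ acts on $X$ and is defined by the identity
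\[
h(x,y)\,y = f(x + Ay) - f(x).
\]
The right side has degree $\le D$ and vanishes at $y = 0$, so it always lies in the image of the fixed $k$-linear map $h \mapsto hy$. As a scheme, $L$ is therefore the product of $\GL_m$ and an affine space. In particular, $L$ is smooth, and every pair $(g,A)$ over a $k$-algebra lifts to $L$.

Let $e_1$ be the first basis vector of $k^m$, set $z_0 := f(0)e_1^{\mathsf T}$, and set $v := (0,e_1,z_0) \in X(k)$. We claim that, for every semilocal $k$-algebra $B$,
\begin{equation}\label{eq:orbit}
L(B)v = \{(x,y,z) \in X(B) \mid y \text{ is unimodular}\}.
\end{equation}
The inclusion $\subset$ is clear. Given a point on the right side, we choose $g$ and $A$ with $gy = e_1$ and $Ay = -x$ to move it to a point $(0,e_1,z_1)$. The matrix $c := z_0 - z_1$ satisfies $ce_1 = 0$. Thus $h := y_1c - (cy)e_1^{\mathsf T}$ satisfies $hy = 0$ and $h(0,e_1) = c$. We may assume that $D \ge 1$, and then the element $(g,A,h) = (1,0,h)$ of $L(B)$ sends $(0,e_1,z_1)$ to $v$. This proves \eqref{eq:orbit}.

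Let $G := G(L,v)$. By Proposition \ref{prop:kernel} and by \eqref{eq:orbit} for $B = R$ and $B = K$, the statement \eqref{GS} fails if and only if there is a point $(x,y,z) \in X(R)$ such that $y$ is nonzero and vanishes modulo some maximal ideal $\fm$. Such an $x$ reduces to an $(R/\fm)$-point of $Z$. Conversely, if $x \in R^n$ lifts an $(R/\fm)$-point of $Z$ and $0 \neq \pi \in \fm$, then $y := (f_1(x), \dots, f_s(x), \pi)$ and $z := (\mathrm{Id}_s \mid 0)$ give such a point.
\end{proof}

\begin{corollary}\label{cor:dim}
If $d \ge 1$ and $[k:k^p] \ge p^d$, then some affine $k$-group $G$ of finite type satisfies \eqref{HM}, satisfies \eqref{GS} whenever $\dim R < d$, and violates \eqref{GS} over the local ring of $\bA^d_k$ at a closed point.
\end{corollary}

\begin{proof}
Choose $p$-independent $a_1, \dots, a_d \in k$, set $k' := k(a_1^{1/p}, \dots, a_d^{1/p})$, and apply Theorem \ref{thm:univ} to $Z = \Spec k'$. Then \eqref{GS} fails at a closed point of $\bA^d_k$ with residue field $k'$. It holds for $k[\![t]\!]$, so \eqref{HM} holds by Theorem \ref{thm:HM}. If it fails for $R$, then $k'$ embeds into some $R/\fm$, and the regular local ring $R_\fm \otimes_k k'$ surjects onto
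\[
(R/\fm) \otimes_k k' \simeq (R/\fm)[\epsilon_1, \dots, \epsilon_d]/(\epsilon_1^p, \dots, \epsilon_d^p).
\]
The target has embedding dimension $d$, so $\dim R \ge d$.
\end{proof}

\begin{remark}\label{rem:H10}
The construction in Theorem \ref{thm:univ} is effective. For $k = \mathbb{F}_p(a)$ with $p$ odd, Pheidas \cite{Phe} proved that no algorithm decides whether a system of polynomial equations over $k$ has a solution in $k$. Over this field, therefore, no algorithm decides from the equations of an affine $k$-group $G$ whether its generically trivial torsors over $k[\![t]\!]$ are trivial.
\end{remark}

\end{document}
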